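\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=26mm,top=24mm,bottom=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb E}
\newcommand{\subs}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}\underline{#1}\par\smallskip{\em Input:} #2\par\smallskip{\em Output:} #3\end{minipage}}\end{center}}

\title{A Nearly Tight Approximation for\\ Activation $k$-Connected Subgraph}
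\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\sc Activation $k$-Connected Subgraph} an edge becomes available when
the powers of its two ends reach given thresholds. The goal is a
$k$-connected spanning subgraph at the least total power. We give a
deterministic $O(k+\log n\log(k+1))$-approximation for directed and
undirected graphs on $n$ vertices. The best earlier ratio was $O(k\log n)$.
We also show that a nearly linear dependence on $k$ cannot be avoided.
For all fixed $\epsilon,c>0$, ratio $k^{1-\epsilon}\log^c n$ is impossible
unless NP has quasi-polynomial time algorithms. So the problem has no
polylogarithmic approximation, although its degree version has a
logarithmic one. Both bounds hold for directed
{\sc Min-Power $k$-Connected Subgraph} and for the rooted versions of the
two problems.
\end{abstract}

\section{Introduction}\label{sec:introduction}
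Let $G=(V,E)$ be a loopless multigraph, directed or undirected, in which
each edge $e=uv$ has two nonnegative {\bf endpoint costs} $c_e^u$ and
$c_e^v$. Given {\bf powers} $p=(p_v:v\in V)$, the edge is {\bf active} if
$p_u\geq c_e^u$ and $p_v\geq c_e^v$. This is the threshold form of
Panigrahi's activation model for wireless networks~\cite{Panigrahi}.
A graph is {\bf $k$-connected} if it has more than $k$ vertices and stays
(strongly) connected whenever fewer than $k$ of them are deleted.

\problem{{\sc Activation $k$-Connected Subgraph}}
{A multigraph $G=(V,E)$ with nonnegative rational endpoint costs, and an
integer $k\geq1$.}
{Powers of minimum sum whose active edges form a $k$-connected graph on $V$.}

In {\sc Activation $k$-Outconnected Subgraph} we ask only for $k$ internally
disjoint paths from a given root to every other vertex, with parallel edges
counted once. The directed {\sc Min-Power} problems are the cases in which
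every arc has cost zero at its head. The undirected ones have $c_e^u=c_e^v$.
Throughout, $n=|V|$ and $\OPT$ is the least total power of a solution.

For $k=1$ the best possible ratio is $\Theta(\log n)$, with hardness coming
from {\sc Set Cover}~\cite{CKOZ,Panigrahi,Nutov}. Adding $k-1$ universal
vertices with free edges extends this lower bound to every fixed $k$.
In 2013 Nutov~\cite{Nutov} gave ratio $O(k\log n)$ for both activation
problems. To our knowledge this has remained the best ratio, even for
directed min-power costs, and no lower bound beyond $\Omega(\log n)$ was known.

The factor $k$ has since been removed from the closest related problems.
For {\sc Activation Edge Multicover}, which prescribes degrees in place of
connectivity, Nutov, Huri, and Kortsarz~\cite{NHK} replaced $O(k\log n)$ by
$O(\log n)$, and Belgi and Nutov~\cite{BNcover} refined their bound. For
ordinary edge costs, Belgi and Nutov~\cite{BNconn} obtained ratio $12$ for
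directed and $23$ for undirected {\sc $k$-Connected Subgraph}. Together,
\cite{BNcover} and~\cite{BNconn} give a constant ratio for undirected
{\sc Min-Power $k$-Connected Subgraph}. This leaves the question whether
general endpoint costs, or directed min-power costs, allow a polylogarithmic
ratio. We answer it and determine the exponent of $k$.

\begin{theorem}\label{thm:upper}
{\sc Activation $k$-Connected Subgraph} and {\sc Activation $k$-Outconnected
Subgraph} admit a deterministic polynomial-time
$O(k+\log n\log(k+1))$-approximation, in directed and in undirected graphs.
\end{theorem}

The ratio is always $O(k+\log n\log\log n)$, and it is $O(k)$ once
$k\geq\log n\log\log n$.

The algorithm carries the multicover rounding of Belgi and
Nutov~\cite{BNcover} from degrees to cuts. Their relaxation gives each vertex
a distribution of powers, and bounds the requests made to it by its offers at
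every threshold. They keep an upper fraction of each distribution, set aside
the neighbors that are then certain to be active, and serve the other
requests by independent choices. For us a request is the last arc of an
augmenting path. The new difficulty is that such a path may also need up to
$k-1$ vertices of a cut, all at once, and many paths may share them.
Paying once for the threshold of the upper $1/(2k)$ fraction lets half of the
paths pass these vertices for free. Each of those paths has a single shared
vertex left to pay for.

The same shared cut vertices make the problem hard.

\begin{theorem}\label{thm:lower}
Fix $\epsilon,c>0$. Unless
$\mathrm{NP}\subs\mathrm{DTIME}(n^{\operatorname{polylog}n})$, no
polynomial-time algorithm has ratio $k^{1-\epsilon}\log^c n$ for undirected
{\sc Activation $k$-Connected Subgraph}, for directed {\sc Min-Power
$k$-Connected Subgraph}, or for their $k$-outconnected versions. This holds
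even if the free edges form a $(k-1)$-connected spanning subgraph.
\end{theorem}

Thus the first term in Theorem~\ref{thm:upper} is tight up to a factor
$k^\epsilon$, and the second up to a factor $\log(k+1)$. We do not close
these two gaps. Strong hardness results were known for the
\emph{edge}-connectivity versions~\cite{LandoNutov}, where many paths may
share one paid vertex. Our reduction encodes a read-once formula by a
perfect matching across a vertex cut. It uses the $2$-to-$2$ Games theorem
and does not need the Unique Games Conjecture.

\paragraph{Earlier techniques.}
Reducing $k$-connectivity to rooted problems and $O(k)$ path problems is
standard~\cite{KhullerRaghavachari,KortsarzNutov,Nutov}. So are cores and
halos~\cite{FL,Nutov}, covering a ring family by a path~\cite{Frank}, and
dividing a fractional solution by the current shortage~\cite{GGPSTW}. Our
long code test takes a disjunction over the symbols of a large alphabet, in
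the spirit of Bansal and Khot~\cite{BansalKhot}, and is decoded as
in~\cite{KKMO}. Amplifying a gap by substituting a monotone formula into
itself is also a known idea; see Umans~\cite{Umans}.

\section{An additive bound}\label{sec:upper}
Replace each undirected edge by two opposite arcs with the same endpoint
costs. Both are active at the same powers, so we may assume that $G$ is
directed. We also assume that the instance is feasible. Powers are only
ever raised.

We use one result of Belgi and Nutov~\cite[Theorem~3]{BNcover}. Given an
undirected multigraph with endpoint costs and requirements $r_v$, one can
find in polynomial time powers that give every $v$ at least $r_v$ distinct
active neighbors, at $O(\log n)$ times the least possible total. Apply it
with requirement $k$ to the bipartite graph that has a tail copy and a head
copy of each vertex. That instance has optimum at most $2\OPT$. Give each
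vertex the larger power of its two copies. At cost $O(\log n)\OPT$, every
$v$ now has a set $I_v$ of $k$ active in-neighbors and a set $O_v$ of $k$
active out-neighbors. We fix these sets.

For $A\subs V$ let $N(A)$ be the set of vertices outside $A$ with an active
arc into $A$, and put $A^+=A\cup N(A)$. Fix a set $R$ of $k$ {\bf roots}.
The {\bf shortage} of a nonempty set $A\subs V\sem R$ is $k-|N(A)|$. Call a
power assignment {\bf rooted} if no shortage is positive. Every feasible
assignment is rooted. Most of the work is in the next statement.

\begin{proposition}\label{prop:rooted}
Suppose each $v\notin R$ has a set $I_v$ of $k$ active in-neighbors, and
some rooted assignment has total power $P$. Then the current powers can be
raised to a rooted assignment in polynomial time, at an extra cost of
$O(k+\log n\log(k+1))\,P$.
\end{proposition}

\subsection{The relaxation and the algorithm}
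The {\bf levels} of $u$ are zero and the endpoint costs at $u$. The LP has
a probability distribution $z_u$ on the levels of each vertex $u$. Write
\[
 x_u(a)=\sum_{b\geq a}z_{ub},\qquad
 L_u=\sum_b b\,z_{ub}=\int_0^\infty x_u(a)\,da.
\]
For each $v\notin R$ it also has a flow $f^v$ in $G$ of value $k$ from $R$
to $I_v$, in which every vertex has capacity one, sources and sinks
included. For every $v\notin R$, every vertex $u$ and every level $a$ of $u$
we require
\begin{equation}\label{eq:LP}
 \sum_{e\text{ leaves }u,\ c_e^u\geq a}f^v_e\leq x_u(a),
 \qquad
 \sum_{e\text{ enters }u,\ c_e^u\geq a}f^v_e\leq x_u(a).
\end{equation}
The objective is to minimize $L=\sum_uL_u$. The flow ends in $I_v$ and not
at $v$, so that no vertex has to pay for $k$ of its arcs at once.

The optimum satisfies $L\leq P$. To see this, consider the active graph of
a rooted assignment. Suppose a set $S$ of fewer than $k$ vertices meets all
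paths from $R$ to $I_v$. The vertices outside $S$ that no path from $R$
reaches without meeting $S$ form a set $A$. It contains
$I_v\sem S\neq\emptyset$, avoids $R$, and has $N(A)\subs S$, a contradiction.
By Menger's theorem there are $k$ disjoint paths from $R$ to $I_v$. They use
at most one arc into and one arc out of each vertex, so they
satisfy~\eqref{eq:LP} when $z_u$ is concentrated on the highest level that
$u$ affords.

Take an optimum LP solution. Integrating~\eqref{eq:LP} over $a$ gives
\begin{equation}\label{eq:cost}
 \sum_{e\text{ leaves or enters }u}c_e^uf_e^v\leq2L_u.
\end{equation}
The {\bf threshold} of $u$ is its largest level $a$ with
$x_u(a)\geq1/(2k)$. It is at most $2kL_u$. Raise every power to at least its
threshold, at total cost at most $2kL$. From then on, \eqref{eq:LP} gives
\begin{equation}\label{eq:threshold}
 \sum_{e\text{ leaves }u,\ c_e^u>p_u}f_e^v\leq\frac1{2k}.
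\end{equation}

\begin{algorithm}[ht]
\caption{{\sc Activation $k$-Connected Subgraph}}\label{alg:main}
Activate the sets $I_v$ and $O_v$, and choose any set $R$ of $k$ vertices\;
\ForEach{of $G$ and its reverse}{
 Solve the LP and raise every power to at least its threshold\;
 \lWhile{some shortage is positive}{run the round of Lemma~\ref{lem:round}}
}
Find a minimal set $J$ of virtual arcs on $R$ that makes the active graph $k$-connected\;
\lForEach{arc $ba\in J$}{activate $k$ disjoint paths from $O_b$ to $I_a$ of least total endpoint cost}
\end{algorithm}

\subsection{Requests of a core}
Fix the current powers and let $d\geq1$ be the largest shortage. A set of
shortage $d$ is {\bf tight}, and a minimal tight set is a {\bf core}. The
{\bf ring} of a core $C$ consists of the tight sets that contain $C$ and no
other core. Their union is the {\bf halo} of $C$. An arc {\bf covers} $A$ if
it goes from $V\sem A^+$ to $A$. Activating it lowers the shortage of $A$.
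A set of arcs {\bf serves} a core if it covers every set in its ring.

\begin{lemma}\label{lem:cores}
If two tight sets $A,A'$ intersect, then $A\cap A'$ and $A\cup A'$ are tight
and $(A\cap A')^+=A^+\cap A'^+$. Each ring is closed under union and
intersection, and the halos are disjoint. If there are $\nu$ cores and we
activate arcs that serve $\sigma$ of them, then at most $\nu-\sigma/2$
minimal sets of shortage $d$ remain.
\end{lemma}
\begin{proof}
We have $(A\cup A')^+=A^+\cup A'^+$ and $(A\cap A')^+\subs A^+\cap A'^+$.
Since $|N(A)|=|A^+|-|A|$, the shortages of $A\cap A'$ and $A\cup A'$ sum to
at least $2d$. Neither exceeds $d$, so equality holds throughout.

It follows that a core lies inside every tight set it meets. So the cores
are disjoint, and the union of two sets of a ring contains no second core.
In particular a halo belongs to its ring. If two halos met, their
intersection would contain a core common to both.

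A set of shortage $d$ after the activation was tight before and has not been
covered. It therefore contains an unserved core or two served cores. The
minimal such sets are again disjoint, so there are at most
$(\nu-\sigma)+\sigma/2$ of them.
\end{proof}

Fix a core $C$ with halo $Y$. For $u\in Y^+$ let $M(u)$ be the smallest set
$A$ in the ring with $u\in A^+$. It exists by Lemma~\ref{lem:cores}. The
value $d$, and the smallest tight set containing given vertices, can be found
by minimum vertex cuts. This gives the cores, the halos and the sets $M(u)$
in polynomial time.

Call an arc {\bf usable} if its head is in $Y$, unless its tail $u$ is in
$N(Y)$ and its cost at $u$ exceeds $p_u$. A {\bf chain} is a sequence of
distinct usable arcs $u_1w_1,\ldots,u_jw_j$ such that
\[
 w_1\in C,\qquad u_i\in Y^+\text{ and }w_{i+1}\in M(u_i)\quad(i<j),
 \qquad u_j\notin Y^+.
\]
Its {\bf price} is the sum of the costs of its arcs at their ends in $Y$. It
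{\bf requests} from $u_j$ the cost of its last arc at $u_j$. Paying the price
and granting the request activates the whole chain.

\begin{lemma}\label{lem:chains}
Every chain serves $C$. One can find in polynomial time a distribution on
chains of mean price at most $(4/d)\sum_{u\in Y}L_u$, under which a request
of at least $a$ from $u$ has probability at most $2x_u(a)/d$, for every
vertex $u$ and every level $a$ of $u$.
\end{lemma}
\begin{proof}
Suppose a chain does not cover a set $A$ of the ring. We have $w_1\in A$.
Whenever $w_i\in A$ we get $u_i\in A^+$, and for $i<j$ this gives
$w_{i+1}\in M(u_i)\subs A$. So $u_j\in A^+\subs Y^+$, a contradiction.

Choose $v\in C$ and write $f=f^v$. Let $A$ be in the ring, so that
$I_v\subs A^+$. The flow paths that meet $N(A)$ carry at most $k-d$ units.
Every other flow path starts outside $A^+$ and ends in $A$, so it has an arc
that covers $A$. These arcs thus carry at least $d$ units. As $|N(Y)|<k$, the
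unusable ones carry at most $1/2$ by~\eqref{eq:threshold}. Hence
\begin{equation}\label{eq:cover}
 \text{the usable arcs that cover }A\text{ carry at least }d/2\text{ units of }f.
\end{equation}

Form a network whose nodes are the usable arcs, with capacity $2f_e/d$ at
$e$. The sources are the arcs with head in $C$, and the sinks are those with
tail outside $Y^+$. Join $uw$ to $u'w'$ if $u\in Y^+$ and $w'\in M(u)$. The
paths from a source to a sink are exactly the chains.

Let $Z$ be a set of nodes meeting all chains. Call a node reached if some
path from a source to it avoids $Z$. No sink is reached. Let $A$ be the union
of $C$ and the sets $M(u)$ over all reached nodes $uw$. Then $A$ is in the
ring, and no reached node covers it. A usable arc with head in $A$ is either
reached or in $Z$. So $Z$ contains all usable arcs that cover $A$, and its
capacity is at least one by~\eqref{eq:cover}.

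By the max-flow min-cut theorem the network has a unit flow. Its path
decomposition is a distribution on polynomially many chains that uses each
$e$ with probability at most $2f_e/d$. Now~\eqref{eq:cost} bounds the price
and~\eqref{eq:LP} bounds the requests.
\end{proof}

\subsection{Matching requests to offers}
Prices are paid in disjoint halos, but many cores may request the same
vertex. One offer at that vertex will answer all of them.

\begin{lemma}\label{lem:round}
In polynomial time one can serve at least a sixth of the cores at an extra
cost of at most $15L/d$.
\end{lemma}
\begin{proof}
Draw $\xi_u\in(0,1]$ uniformly and independently at each vertex. Let $u$
{\bf offer} its largest level $a$ with $x_u(a)/d\geq\xi_u$, or zero if there
is none. The offers have mean total $L/d$.

Fix a core and a vertex $u$. List the chains of Lemma~\ref{lem:chains} that
request $u$, by decreasing request. Give them consecutive intervals starting
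at zero, each of length half the probability of its chain. Select a chain if
its interval contains $\xi_u$. The interval of a chain with request $a$ lies
in $(0,x_u(a)/d]$, so the offer of $u$ grants the request of a selected chain.

Raise each power to at least its offer and pay the prices of all selected
chains. Let $K$ be the sum of these offers and prices. Since the halos are
disjoint, $\E K\leq L/d+2L/d$. For a fixed core let $\pi_u$ be the total
length of its intervals at $u$. Then $\sum_u\pi_u=1/2$, so the core has no
selected chain with probability $\prod_u(1-\pi_u)\leq e^{-1/2}<2/3$. If
$\sigma$ of the $\nu$ cores have a selected chain, then
\[
 \E\Bigl[\frac{18L}{d}\cdot\frac{\sigma}{\nu}-K\Bigr]\geq\frac{3L}{d}.
\]
Each $\xi_u$ has polynomially many relevant ranges. After some of the $\xi_u$
are fixed, the mean of $K$ is still a sum and each failure probability is
still a product. So we can fix them one by one without lowering the
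conditional mean. For $L>0$ the outcome has $\sigma\geq\nu/6$ and
$K\leq15L/d$. For $L=0$ we have $K=0$, and we apply the same method to
$\sigma$ alone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rooted}]
By Lemmas~\ref{lem:cores} and~\ref{lem:round}, a round multiplies the number
of minimal sets of shortage $d$ by at most $11/12$. So the largest shortage
drops after $O(\log n)$ rounds. The thresholds and all rounds cost at most
\[
 2kL+\sum_{d=1}^kO(\log n)\frac{L}{d}=O(k+\log n\log(k+1))\,P.\qedhere
\]
\end{proof}

\subsection{Connecting the roots}
Put $m=n-k$. A {\bf separation} of a digraph is a pair $(A,B)$ of disjoint
nonempty vertex sets with $|A|+|B|>m$ and no arc from $B$ to $A$. The digraph
is $k$-connected exactly when it has no separation.

Let $H$ be the active graph after Proposition~\ref{prop:rooted} has been
applied to $G$ and to its reverse. Both sides of every separation of $H$
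meet $R$. So adding all arcs between roots, whether or not they are in $G$,
makes $H$ $k$-connected. Let $J$ be a minimal set of such virtual arcs that
does so. The next bound also follows from a theorem of Mader~\cite{Mader}.
We include a direct proof.

\begin{lemma}\label{lem:virtual}
$|J|\leq2k$.
\end{lemma}
\begin{proof}
For $e\in J$ choose a separation $(A_e,B_e)$ of $H+J-e$. The arc $e$ goes
from $B_e$ to $A_e$, and one of the two sides has more than $m/2$ vertices.
We show that each root is the tail of at most one $e$ with $|A_e|>m/2$. By
symmetry it is the head of at most one $e$ with $|B_e|>m/2$.

Suppose $ba$ and $ba'$ are two such arcs, with separations $(A,B)$ and
$(A',B')$. Both $A$ and $A'$ avoid $b$ and $O_b$. So $|A\cup A'|\leq m-1$,
and the two sets intersect. Also $a\notin A'$ and $a'\notin A$, so $H+J$ has
no arc from $B\cup B'$ to $A\cap A'$. Hence $|A\cap A'|+|B\cup B'|\leq m$,
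which gives $|A\cup A'|+|B\cap B'|\geq m+2$ and $|B\cap B'|\geq3$. But then
$(A\cup A',(B\cap B')\sem\{b\})$ is a separation of $H+J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $ba\in J$. The active graph of an optimum solution has $k$ disjoint paths
from $O_b$ to $I_a$. Each vertex is on at most two of their arcs, so their
endpoint costs sum to at most $2\OPT$. A minimum-cost flow finds paths that
are no more expensive. By Lemma~\ref{lem:virtual} the last line of
Algorithm~\ref{alg:main} costs at most $4k\OPT$. Together with
Proposition~\ref{prop:rooted} this gives the ratio.

A separation $(A,B)$ of the final graph would be one of $H$, so some
$ba\in J$ has $b\in B$ and $a\in A$. Then $O_b$ avoids $A$ and $I_a$ avoids
$B$. Each of the $k$ disjoint paths bought for $ba$ must therefore meet
$V\sem(A\cup B)$, which has fewer than $k$ vertices. So the final graph is
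$k$-connected.

For the outconnected problem try every level of the root $q$. Delete $q$ and
add a set $R$ of $k$ new vertices. For each out-neighbor $u$ of $q$ add a
vertex $u'$ with free arcs from all of $R$. Replace each arc $qu$ that $q$
affords by an arc $u'u$, with cost zero at $u'$ and the old cost at $u$. By
Menger's theorem an assignment is rooted exactly when it gives $k$ internally
disjoint paths from $q$ to every other original vertex. Activate the sets
$I_v$ for $v\notin R$ as before, with requirement zero at all other copies,
and apply Proposition~\ref{prop:rooted}.
\end{proof}

\section{Hardness of approximation}\label{sec:hardness}
A {\bf formula} is built from variables by AND and OR, with no variable used
twice. Its {\bf size} is the number of its variables. A set $S$ of variables
satisfies it if it is true when exactly the variables in $S$ are true.

\subsection{From formulas to cuts}
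\begin{lemma}\label{lem:gadget}
Given a nonempty list of formulas of size $k-1$ and variable weights
$w_v\geq0$, one can construct in polynomial time an instance of each problem
in Theorem~\ref{thm:lower} whose optimum is the least weight of a set
satisfying all the formulas. Its free edges form a $(k-1)$-connected spanning
subgraph.
\end{lemma}
\begin{proof}
Define the first variables, last variables and successor pairs of a formula
recursively. A single variable is both first and last. For
$\varphi\vee\psi$ take unions. For $\varphi\wedge\psi$ take the first
variables of $\varphi$ and the last variables of $\psi$, keep all successor
pairs, and make each first variable of $\psi$ a successor of each last
variable of $\varphi$. By induction, $S$ satisfies a formula exactly when it
contains a sequence of distinct variables, each a successor of the one
before, that leads from a first variable to a last one.

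Form a clique $Q$ of free edges on all the variables and two more vertices
$o$ and $q$. For each formula $\varphi$ add a separate free clique
$K_\varphi$ on $k+1$ vertices. It has a vertex $\bar v$ for each variable $v$
of $\varphi$, and two more vertices $\bar o$ and $\bar q$. Join $Q$ to
$K_\varphi$ by the following edges.
\begin{itemize}
\item Free edges $v\bar v$ for all variables $v$ of $\varphi$, and $o\bar v$
for all first variables $v$.
\item Edges $v\bar u$ for all successors $u$ of $v$, and $v\bar o$ for all
last variables $v$. These cost $w_v$ at $v$ and zero at the other end.
\end{itemize}
In the directed case the cliques are complete digraphs, these edges point
into $K_\varphi$, and we add all free arcs from $K_\varphi$ to $Q$. All head
costs are then zero. The root is $q$.

Given powers, put $S=\{v:p_v\geq w_v\}$. The edges from $Q$ to $K_\varphi$
form a bipartite graph with $k$ vertices on each side. Its active edges have
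a perfect matching exactly when $S$ satisfies $\varphi$. Indeed, a sequence
$v_1,\ldots,v_j$ as above gives the edges
$o\bar v_1,v_1\bar v_2,\ldots,v_j\bar o$, and free edges $v\bar v$ complete
the matching. Conversely, a perfect matching joins $o$ to some $\bar v_1$.
Then $v_1$ is matched by an edge of the second kind, so $v_1\in S$.
Continuing in this way we never repeat a vertex, and we end at $\bar o$.

If all these matchings exist, then after fewer than $k$ deletions every
$K_\varphi$ keeps a matching edge, so the graph is $k$-connected. If one does
not exist, K\H onig's theorem gives fewer than $k$ vertices that separate $q$
from $\bar q$. The free edges $v\bar v$ form matchings of size $k-1$, which
proves the last claim.
\end{proof}

\subsection{A gap close to the formula size}
A {\bf system} consists of a probability measure $\mu$ on a finite set of
variables and a distribution on formulas of one size, both listed explicitly.
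Let $\sat(S)$ be the probability that $S$ satisfies a random formula. We need
a bound on $\sat(S)$ that is linear in $\mu(S)$, because such a bound survives
substitution.

\begin{lemma}\label{lem:base}
For every integer $s\geq2$ and every sufficiently large integer $h$, it is
NP-hard to distinguish two cases for a system with formulas of size
$2sh^{2s}$.
\begin{description}
\item[Yes.] Some $S$ has $\mu(S)=h^{2-2s}$ and $\sat(S)\geq9^{-s}$.
\item[No.] Every $S$ has $\sat(S)\leq16h^2\mu(S)$.
\end{description}
\end{lemma}

The proof uses two published results. A {\bf unique game} is a distribution
on edges $(u,v,\pi)$ of a bipartite graph, where $\pi$ is a permutation of a
label set $[T]$. A labeling $\lambda$ satisfies the edge if
$\lambda(u)=\pi(\lambda(v))$. The value of the game is the largest
probability that a labeling satisfies a random edge. By the $2$-to-$2$ Games
theorem~\cite{DKKMS,KMS}, for every $\delta>0$ there is a $T$ for which it is
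NP-hard to distinguish value at least $1/3$ from value at most $\delta$.

For a function $f$ on $\{0,1\}^T$ with a product measure, let
$\Inf_i^{\leq D}(f)$ be the sum of the squared Fourier coefficients on the
sets of size at most $D$ that contain $i$. Fix a distribution on pairs of
nonconstant bits with correlation in $[0,\rho]$, where $\rho<1$, and let the
strings $(b,z)$ consist of $T$ independent such pairs.
Mossel~\cite[Theorem~1.14 and Proposition~1.15]{Mossel} proved that for every
$\eta>0$ there are $\tau>0$ and $D$, independent of $T$, with the following
property. If $f,g:\{0,1\}^T\to[0,1]$ and $\Inf_i^{\leq D}(f)\leq\tau$ for all
$i$, then
\begin{equation}\label{eq:mossel}
 \E[g(b)f(z)]\leq\Gamma_\rho(\E g,\E f)+\eta
 \leq(\E g\cdot\E f)^{1/(1+\rho)}+\eta.
\end{equation}
Here $\Gamma_\rho(\alpha,\alpha')$ is the probability that two
$\rho$-correlated standard Gaussians fall below their $\alpha$- and
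$\alpha'$-quantiles. The second inequality is two-function Gaussian
hypercontractivity~\cite[Section~11.1]{ODonnell}.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Put $r=h^{2s}$ and $\beta=h^2/r$, with $h$ so large that $r^{5/h}<2$.
Consider bits $b_i\leq z_i$ with means $1/r$ and $\beta$. This determines
their joint distribution, and their correlation is at most
$\sqrt{1/(r\beta)}=1/h$. Take $\tau$ and $D$ from~\eqref{eq:mossel} with
$\rho=1/h$ and $\eta=r^{-5}$. We reduce from unique games with
$\delta=r^{-2}\tau^2/(4D)$.

The variables are the pairs $(v,z)$ of a right vertex and a string in
$\{0,1\}^T$. Under $\mu$, the vertex is the right end of a random edge and
the bits are independent with mean $\beta$. Write $(z\circ\pi)_i=z_{\pi(i)}$.
A random {\bf clause} is drawn as follows. Take the left end $u$ of a random
edge, and then $s$ independent random edges $(u,v_l,\pi_l)$ at $u$. Take a
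uniform $y\in[r]^T$, and for $j\in[r]$ let $b^j$ be the indicator string of
the coordinates where $y$ equals $j$. Given $y$, draw strings $z^{j,l}$
independently, each distributed as $z$ given $b=b^j$. The clause is
\[
 \bigvee_{j=1}^{r}\ \bigwedge_{l=1}^{s}\ (v_l,\,z^{j,l}\circ\pi_l).
\]
Take the AND of two independent clauses. It has $a=2sr$ positions, and the
variable in each position has distribution $\mu$.

To avoid repeated variables, split each variable into $a^2$ copies of equal
measure. Draw an independent uniform copy index for each position, and
condition on the $a$ indices being distinct. This event has probability at
least $1/2$. The system has polynomial size.

Suppose a labeling $\lambda$ satisfies a third of the edges. Let $S$ contain
all copies of the pairs $(v,z)$ with $z_{\lambda(v)}=1$, so $\mu(S)=\beta$.
If the $s$ edges of a clause are satisfied, its term $j=y_{\lambda(u)}$ is
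true. By convexity this has probability at least $3^{-s}$. Thus
$\sat(S)\geq9^{-s}$.

Now suppose the value is at most $\delta$, and fix $S$. We drop the
conditioning on the indices, which loses a factor of at most two. Let
$f_v(z)$ be the fraction of the copies of $(v,z)$ that are in $S$. For a left
vertex $u$ let $f_u(z)$ be the mean of $f_v(z\circ\pi)$ over its edges, and
put $\mu_u=\E f_u$. The mean of $\mu_u$ is $\mu(S)$.

Call $u$ bad if $\Inf_i^{\leq D}(f_u)>\tau$ for some $i$, and label it by
such an $i$. By convexity, at least a $\tau/2$ fraction of its edges have
$\Inf_{\pi^{-1}(i)}^{\leq D}(f_v)\geq\tau/2$. Each $f_v$ has at most
$2D/\tau$ coordinates of that influence. Labeling $v$ by a random one, if
there is any, satisfies on average at least a $\tau^2/(4D)$ fraction of the
edges at each bad vertex. So $u$ is bad with probability at most $r^{-2}$.

Fix a vertex $u$ that is not bad. Put $\alpha=\max\{\mu_u,r^{-2}\}$ and
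$F(b)=\E[f_u(z)\mid b]$. Let $g$ be the indicator of $F(b)>3\alpha$, and put
$\omega=\E g$. We claim that $\omega\leq r^{-3}$. Otherwise
$\alpha\omega>r^{-5}$, and~\eqref{eq:mossel} gives the contradiction
\[
 3\alpha\omega\leq\E[g(b)f_u(z)]
 \leq\alpha\omega\,r^{5/h}+r^{-5}<3\alpha\omega.
\]
Given $u$ and $y$, the $s$ variables of term $j$ lie in $S$ independently,
each with probability $F(b^j)$. So the clause is true with probability at most
\[
 \min\bigl\{1,\ r\bigl((3\alpha)^s+r^{-3}\bigr)\bigr\}
 =\min\bigl\{1,\ (3h^2\alpha)^s+r^{-2}\bigr\}\leq3h^2\alpha+r^{-2}.
\]
Averaging over all $u$ bounds the probability of a true clause by
$3h^2(\mu(S)+r^{-2})+2r^{-2}$. If $\mu(S)\geq r^{-2}$, this is at most
$8h^2\mu(S)$. If $\mu(S)<r^{-2}$, a union bound over the terms shows that
both clauses are true with probability at most $(r\mu(S))^2\leq\mu(S)$.
Restoring the factor two gives the No case.
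\end{proof}

\subsection{Amplifying the gap}
The {\bf product} of two systems has the pairs $(v,v')$ of their variables as
its variables, with the product measure. To draw a formula, draw $\varphi$
from the first system and $\varphi'$ from the second. Then replace each
variable $v$ of $\varphi$ by the copy of $\varphi'$ on the pairs
$(v,\cdot)$. No variable repeats, and the sizes multiply.

\begin{lemma}\label{lem:product}
In the product, $\sat(S\times S')=\sat(S)\sat(S')$. If the two systems
satisfy $\sat\leq C\mu$ and $\sat\leq C'\mu$ on all sets, then the product
satisfies $\sat\leq CC'\mu$ on all sets.
\end{lemma}
\begin{proof}
For a set $U$ of pairs put $U_v=\{v':(v,v')\in U\}$. Then $U$ satisfies the
formula made from $\varphi$ and $\varphi'$ exactly when
$U_{\varphi'}=\{v:U_v\text{ satisfies }\varphi'\}$ satisfies $\varphi$. The
empty set satisfies no formula, so the first claim follows. For the second,
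\[
 \sat(U)=\E_{\varphi'}\sat(U_{\varphi'})
 \leq C\,\E_{\varphi'}\,\mu(U_{\varphi'})
 =C\,\E_v\sat(U_v)\leq CC'\mu(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\epsilon\leq1$. Choose $s\geq2$ with $(2s+2)\epsilon>3c+8$,
and then a sufficiently large constant $h$. Take a system from
Lemma~\ref{lem:base} of encoding length $N$, which we may assume is large.
Put $t=\lceil\log_h\log_2N\rceil$ and $\ell=h^t$, so that
$\log_2N\leq\ell\leq h\log_2N$.

Form the product of $t$ copies of the system. Take $\ell$ disjoint copies of
the result, and give each variable its measure divided by $\ell$ as its
weight. A random formula is now the OR of $\ell$ independent formulas, one
from each copy. Finally extend each possible formula by an OR with a new
variable of its own, whose weight is the probability of that formula. We ask
for the least weight of a set that satisfies all the extended formulas.

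In the Yes case take the product set in every copy. It has weight
$h^{(2-2s)t}$. By Lemma~\ref{lem:product} it fails a random formula with
probability at most
\[
 (1-9^{-st})^{\ell}\leq\exp\bigl(-(h/9^s)^t\bigr)
 \leq\exp(-th/9^s)\leq h^{(2-2s)t}.
\]
Adding the new variables of the failed formulas gives a solution of weight at
most $2h^{(2-2s)t}$.

In the No case let the old variables of a solution have weight $w$. By
Lemma~\ref{lem:product} and a union bound over the copies, they satisfy a
random formula with probability $\gamma\leq\ell(16h^2)^tw=(16h^3)^tw$. The
solution must contain new variables of weight at least $1-\gamma$. Its weight
is thus at least $\gamma(16h^3)^{-t}+1-\gamma\geq(16h^3)^{-t}$. For $h\geq32$
the two cases differ by a factor of at least $h^{(2s-6)t}$.

Apply Lemma~\ref{lem:gadget}. It gives
$k=\ell(2sh^{2s})^t+2\leq h^{(2s+2)t}$. The graph is built in time
$N^{O(t\ell)}=N^{\operatorname{polylog}N}$, and so
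$\log n=O(t\ell^2)\leq h^{3t}$. By the choice of $s$,
\[
 k^{1-\epsilon}\log^cn\leq h^{((2s+2)(1-\epsilon)+3c)t}<h^{(2s-6)t}.
\]
An algorithm with this ratio would distinguish the two cases of
Lemma~\ref{lem:base} in quasi-polynomial time.
\end{proof}

\paragraph{Use of AI.}
The proofs and the text were produced by an AI model.

\end{document}
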